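\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,parskip,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}

\title{Arrow's theorem under modified IIA:\\ small vetoes or weighted Borda}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Arrow \cite{arrow} proved that a Social Welfare Function (SWF) on three or more candidates which satisfies the Pareto principle and Independence of Irrelevant Alternatives is a dictatorship. Maskin's \cite{maskin} modified condition, MIIA, lets the result between two candidates depend also on how far apart each voter ranks them. The known theorems leading from MIIA to the Borda rule assume symmetry between voters and symmetry between candidates. Arrow assumes neither.

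We remove both assumptions. With five or more candidates, and for every $m\geq1$, a SWF satisfying MIIA either gives a veto to a coalition of at most $m$ voters, or follows a Borda count, with weights on the voters and handicaps on the candidates, whenever the margin per unit weight exceeds $K/m$. The constant $K$ depends only on the number of candidates, and no monotonicity is assumed. The order $1/m$ is best possible, and the statement is false for four candidates. For a continuum of voters we obtain an exact characterisation of these Borda counts.
\end{abstract}

\section{Introduction}

Let $V$ be a set of voters and $C=\{c_1,\dots,c_k\}$ a set of candidates. Except in section \ref{infinite}, $V$ is finite. A vote is a bijection $C\to\{0,\dots,k-1\}$, with larger values for better candidates, and an election $e$ assigns a vote $e(v)$ to each voter $v$. A SWF $F$ assigns to each election a weak ordering $\succ$ of $C$. This is the framework of Gendler \cite{g1}.

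\subsection{Some definitions}

Write $D_j=\{\pm1,\dots,\pm(j-1)\}$ and $D=D_k$. The indicator vector of a set $S$ is $1_S$, and the all-ones vector is $\one$. We abbreviate $S\cup\{v\}$ to $S+v$. For a vector $w$ we put $w(S)=\sum_{v\in S}w_v$ and $|w|(S)=\sum_{v\in S}|w_v|$.

\begin{defn}[Arcs and triangles]
An arc $xy$ is an ordered pair of distinct candidates. For distinct $x,y,z$, the triangle $(x,y,z)$ consists of the arcs $xy$, $yz$ and $zx$. Two different arcs are adjacent if they lie in a common triangle.
\end{defn}

\begin{defn}[Relative election]
The relative election on the arc $xy$ is the vector $\pi_{xy}(e)\in D^V$ with entries $e(v)(x)-e(v)(y)$.
\end{defn}

\subsection{Summary of results}

Maskin \cite{maskin} proposed MIIA as a way out of Arrow's theorem. He characterised the Borda rule on a continuum of voters by combining it with anonymity, neutrality, positive responsiveness, continuity and a consistency condition. Gendler showed that anonymous, neutral, non-Borda rules satisfying MIIA exist for three candidates \cite{g1}, but not for four or more, subject to measurability when $V$ is infinite \cite{g3}. In \cite{g2} he weakened anonymity to invariance under a transitive group, for three candidates on the Condorcet cycle domain. These results leave open what becomes of Arrow's theorem itself: which rules does MIIA permit when no symmetry is assumed?

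We set out the conditions in section \ref{conditions} and answer this question in section \ref{finite}. Theorem \ref{main} states that for $k\geq5$, if no $m$ voters can block the unanimous preference of all the others, then the SWF is within $K/m$ of a weighted Borda rule with handicaps. The bound does not depend on the number of voters. Corollary \ref{ta} treats transitive anonymity, whose study for more than three candidates is deferred in \cite{g3}. For $k\geq 5$, a neutral Paretian rule of this kind can overrule the ordinary Borda count only by a bounded number of points.

In section \ref{infinite} we pass to a continuum of voters, where the error disappears. Theorem \ref{weak} needs no regularity assumption. Theorem \ref{exact} shows that MIIA, the Pareto principle, positive responsiveness and continuity characterise the weighted Borda rules with handicaps. In section \ref{examples} we show that neither the order $1/m$ nor the requirement of five candidates can be improved.

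The proof of Theorem \ref{main} uses several known ideas. The encoding of Condorcet cycle elections as set functions is taken from \cite{g2}, and the splitting of a relative election into a sum of two others is used throughout \cite{g3}. From the theory of simple games we use trades \cite{tz} and the desirability order \cite{isbell}. Trades of bounded length do not force a simple game to be weighted \cite{tz}, so we can only hope for approximate weights; see \cite{eh} for other work on approximately weighted games. We obtain the weights from the following theorem.

\begin{thm}[Kalton and Roberts \cite{kr}]\label{KR}
Let $X$ be finite and let $\psi:2^X\to\mathbb R$ satisfy $\psi(\emptyset)=0$ and $|\psi(U\cup U')-\psi(U)-\psi(U')|\leq\eps$ for all disjoint $U,U'$. Then some $w\in\mathbb R^X$ has $|\psi(U)-w(U)|\leq45\eps$ for all $U\subseteq X$.
\end{thm}

\section{Conditions on SWFs}\label{conditions}

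\begin{defn}[Unrestricted Domain - U]
$F$ is defined on every election.
\end{defn}

\begin{defn}[Modified IIA - MIIA]
Each arc $xy$ has a relative SWF $f_{xy}:D^V\to\{1,0,-1\}$ such that $f_{xy}(\pi_{xy}(e))$ is $1$, $0$ or $-1$ according as $x$ beats, ties with or loses to $y$ in $F(e)$.
\end{defn}

Necessarily $f_{yx}(-a)=-f_{xy}(a)$. We always assume U and MIIA, and state the other conditions accordingly.

\begin{defn}[No Veto - NV$_m$; Pareto - P]
A coalition has a veto if, in some election, all voters outside it prefer some $x$ to some $y$, and yet $x\succ y$ fails. Condition NV$_m$ says that no coalition of at most $m$ voters has a veto. Condition P is NV$_0$.
\end{defn}

A dictatorship violates NV$_1$. The ordinary Borda rule satisfies NV$_m$ for all $m<|V|/k$.

\begin{defn}[Positive Responsiveness - PR]
Each $f_{xy}$ is non-decreasing in the coordinatewise order.
\end{defn}

\begin{defn}[Anonymity - A; Transitive Anonymity - TA; Neutrality - N]
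$F$ satisfies A if it is invariant under all permutations of $V$, and TA if it is invariant under some transitive group of them. It satisfies N if all the $f_{xy}$ are the same function.
\end{defn}

\begin{lem}\label{trade}
Let $a,b,a',b'\in D^V$ with $a+b=a'+b'\in D^V$.
\begin{enumerate}
\item[(i)] For distinct $x,y,z$, if $f_{xy}(a)\geq0$ and $f_{yz}(b)\geq0$ then $f_{xz}(a+b)\geq0$, strictly if either hypothesis is strict. The same holds with the inequalities reversed.
\item[(ii)] If $f$ and $g$ are the relative SWFs of adjacent arcs, $f(a)\geq0\geq f(a')$ and $g(b)\geq0\geq g(b')$, then all four values are $0$.
\end{enumerate}
\end{lem}

\begin{proof}
The integers $a_v+b_v$, $b_v$ and $0$ are distinct and differ by at most $k-1$. After a translation they are the positions of $x$, $y$ and $z$ in a vote. So (i) is the transitivity of the result of one election. For (ii), apply (i) to both decompositions of $a+b$.
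\end{proof}

\subsection{Borda Rules}

\begin{defn}[Weighted Borda rule with handicaps]
Given weights $w\in\mathbb R^V$ and handicaps $h\in\mathbb R^C$, the rule $B_{w,h}$ ranks each candidate $x$ by the score $h(x)+\sum_vw_v\,e(v)(x)$. Its margin on the arc $xy$ is
\[
\mu_{xy}(a)=w\cdot a+h(x)-h(y).
\]
\end{defn}

\begin{defn}[$\eps$-Borda]
$F$ is $\eps$-Borda if there are $w$ and $h$ with $\|w\|_1=1$ such that, for all arcs and all $a\in D^V$,
\begin{equation}\label{close}
|\mu_{xy}(a)|>\eps\quad\Longrightarrow\quad f_{xy}(a)=\sgn\mu_{xy}(a).
\end{equation}
\end{defn}

For $\eps=0$ and $h=0$ this is the notion of a weakly Borda rule from \cite{g1}. Handicaps and negative weights have to be allowed, since small ones are compatible with NV$_m$.

\begin{lem}\label{total}
If $F$ satisfies P and is $\eps$-Borda with weights $w$, then $w(V)\geq1-2(1+\eps)/k$. If $F$ is invariant under a group of permutations of $V$, then \eqref{close} also holds for the average of $w$ over the group.
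\end{lem}

\begin{proof}
Let $S$ be the set of voters with negative weight. Put $a=k-1$ on $S$ and $a=1$ elsewhere, and take an arc with $h(x)\leq h(y)$. By P we have $-\eps\leq\mu_{xy}(a)\leq1-k|w|(S)$, while $w(V)=1-2|w|(S)$. For the second statement, if the averaged margin of $a$ exceeds $\eps$, then so does the original margin of some permutation of $a$.
\end{proof}

\section{Finite electorates without anonymity or neutrality}\label{finite}

\begin{thm}\label{main}
For each $k\geq5$ there is a constant $K$ such that, for every finite $V$ and every $m\geq1$, any SWF satisfying U, MIIA and NV$_m$ is $(K/m)$-Borda.
\end{thm}

The proof has three parts. We first freeze the votes of a head $H$ of at most $m$ powerful voters. We find weights for the tail $T=V\setminus H$ by looking only at the gaps $-1$ and $2$, which are those of a Condorcet cycle. We then show that the same weights govern all gaps and all arcs. Finally we release the head.

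Put $\delta=1/m$. Every SWF is trivially $k$-Borda, so we may assume that $m$ is large in terms of $k$. Implied constants depend only on $k$ and on the constants in the hypotheses of the statement being proved. All our chains of deductions have length bounded in terms of $k$, so the final constant depends only on $k$. The letter $\kappa$ denotes a constant which is large compared with the implied constants of the argument in which it appears.

Weights $w\in\mathbb R^T$ are \emph{fine} if $\|w\|_1=1$ and $\|w\|_\infty=O(\delta)$. A function $f$ \emph{has threshold $t$} on $X\subseteq D^T$ if $f(a)=\sgn(w\cdot a-t)$ for all $a\in X$, apart from those with $|w\cdot a-t|=O(\delta)$. On the cube
\[
Q=\{-1,2\}^T
\]
the values $w\cdot a$ are $O(\delta)$-dense in an interval of length $3$ with midpoint $w(T)/2$. A threshold on $Q$ is \emph{central} if it lies in this interval, at distance at least $1/3$ from both ends.

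Let $F^*$ be $F$ with its ties broken by a fixed order of the candidates. It satisfies U, MIIA and NV$_m$. We write $f^*_{xy}$ for its relative SWFs.

\subsection{Weights from Condorcet cycles}

\begin{prop}\label{core}
There exist $H\subset V$ with $|H|\leq m$, fine weights on $T=V\setminus H$, a vector $\eta\in\{-1,2\}^H$, and two adjacent arcs, for each of which $f^*_{xy}(\eta,\cdot)$ has a central threshold on $Q$.
\end{prop}

\begin{proof}
Fix five candidates. For each of their twenty arcs, and for $S\subseteq V$, put $g^*_{xy}(S)=f^*_{xy}(3\cdot1_S-\one)$. We say that a set wins or loses for a function according as its value is $1$ or $-1$. This system has the following properties, in which $g,g',g''$ are the functions of any triangle, in any order.
\begin{enumerate}
\item[(G1)] If $1_W+1_{W'}=1_L+1_{L'}$, then we cannot have $g(W)=g'(W')=1$ and $g(L)=g'(L')=-1$.
\item[(G2)] If $V=S\sqcup S'\sqcup S''$, then $g(S)$, $g'(S')$ and $g''(S'')$ are not all equal.
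\item[(G3)] Every set of size at most $m$ loses.
\item[(G4)] If $|V\setminus(S\cup S')|\leq m$, then $g(S)=1$ or $g'(S')=1$.
\end{enumerate}
These follow from Lemma \ref{trade} and NV$_m$, because $\{-1,2\}+\{-1,2\}=\{-2,1,4\}\subseteq D$.

Among all systems of $\pm1$-valued functions $g_{xy}\leq g^*_{xy}$ satisfying (G1)--(G4), choose a minimal one. We work with this system until the last paragraph of the proof.

Let $0$ be an extra voter whom every function ignores. For distinct $i,j\in V+0$, say that $g$ \emph{prefers $i$ to $j$} if $g(S+i)>g(S+j)$ for some $S$ containing neither.

\begin{lem}\label{order}
The preference of each $g$ is the strict part of a weak order on $V+0$. Adjacent functions never have opposite preferences.
\end{lem}

\begin{proof}
The second statement is an instance of (G1). Suppose that $g$ prefers $i$ to $j$ and also $j$ to $i$, where $i\neq0$. Let $\rho$ act on subsets of $V$ by transposing $i$ and $j$ or, if $j=0$, by toggling the membership of $i$. By the second statement, every function adjacent to $g$ is invariant under $\rho$.

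Replace $g$ by the strictly smaller function $\min(g,g\circ\rho)$. By minimality, the new system violates (G1), (G2) or (G4). The violation involves exactly one set $S$ which loses for the new function, and we must have $g(\rho S)=-1$, or else the old system would share the violation. Any set $W$ which wins for the new function has $g(\rho W)=1$. Applying $\rho$ to all the sets therefore gives a violation by the old system, except in the case of (G2) or (G4) with $j=0$. In that case we get one by replacing $S$ with $\rho S$ and adjusting the other sets so that $i$ lies in exactly one set. This contradiction shows that preference is asymmetric.

Write $i\unrhd j$ if $g$ does not prefer $j$ to $i$. Suppose $i\unrhd j\unrhd l$, and let $S$ avoid all three. Then $g(S+i)\geq g(S+j)\geq g(S+l)$ and $g(S+j+i)\geq g(S+l+i)\geq g(S+l+j)$. Hence $i\unrhd l$.
\end{proof}

\begin{lem}\label{triangle}
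The functions of some triangle can be labelled $g_1,g_2,g_3$ so that, in any partition of $V$ into four parts, some part loses for both $g_1$ and $g_2$.
\end{lem}

\begin{proof}
By (G1) with $L=W'$ and $L'=W$, any two adjacent functions are pointwise comparable. Call a function high if some set and its complement both lose for it. If $g\leq g'$ are adjacent, then $g'$ is not high, by (G4). So a triangle contains at most one high function.

Each arc lies in three of the twenty triangles, and $3\nmid20$. Hence some triangle has no high function. Label its functions so that $g_1\leq g_2\leq g_3$. If all parts of $V=S_1\sqcup\dots\sqcup S_4$ won for $g_2$, they would win for $g_3$. Then $S_1\cup S_2$ and $S_3\cup S_4$ would both lose for $g_1$ by (G2), and $g_1$ would be high.
\end{proof}

By Lemma \ref{order}, some linear order on $V+0$ extends the preferences of both $g_1$ and $g_2$. Arrange $V$ in two \emph{chains}. The first lists the voters above $0$, starting from the top. The second lists those below $0$, starting from the bottom. A voter of the first chain is \emph{active} in $S$ if it belongs to $S$, and a voter of the second chain is active if it does not.

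For $i=1,2$, let $G_i(X)$ be the value of $g_i$ on the set whose active voters are $X$. The pair $G_1,G_2$ satisfies (G1). Neither function decreases when we add a voter to $X$, or replace a voter by an earlier one of the same chain. Hence $G_i(X')\geq G_i(X)$ whenever every initial segment of each chain contains at least as many members of $X'$ as of $X$.

Let $H$ consist of the first $\lfloor m/2\rfloor$ voters of each chain, or the whole chain if it is shorter. By (G3) and (G4), subsets of $H$ lose and supersets of $T$ win for $g_i$. Since $G_i$ is monotone,
\begin{equation}\label{ends}
G_i(J)=-1\quad\text{and}\quad G_i(J\cup T)=1\qquad\text{for all }J\subseteq H.
\end{equation}
For $u\in\mathbb R^T$, let $\|u\|$ be the largest absolute value of a partial sum of $u$ along either chain. Put $q=\lfloor m/120\rfloor$ and $\eps=1/q=O(\delta)$. Choose $2q$ disjoint \emph{packets} in $H$, each containing $30$ voters from each chain that meets $T$. If $P$ is a packet, $J\subseteq H\setminus P$ and $X,X'\subseteq T$, then comparing initial segments gives
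\begin{equation}\label{packet}
\|1_X-1_{X'}\|\leq30\quad\Longrightarrow\quad G_i(J\cup P\cup X')\geq G_i(J\cup X).
\end{equation}

We need two ways of rounding vectors in $[0,1]^T$.
\begin{enumerate}
\item[(R1)] Each $p$ has a set $X$ contained in its support with $\|1_X-p\|<1$.
\item[(R2)] If $p^1\leq p^2$, or if $p^1+p^2=p^3+p^4$, there are sets $X^j$ with $\|1_{X^j}-p^j\|\leq5$ whose indicators satisfy the same relation.
\end{enumerate}
For (R1), take the voters at which the integer part of the partial sum increases. For (R2), write the entries at each voter as a convex combination of the at most six $0$--$1$ solutions of the relation. Now round greedily along each chain, as in the chairman assignment problem \cite{tijdeman}. At each voter, credit every solution with its coefficient, then choose a solution with the largest credit and charge it $1$. The credits always sum to $0$ and exceed $-1$, so any sum of them has absolute value at most $5$.

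Say that $X\subseteq T$ \emph{represents} $p\in[0,1]^T$ if $\|1_X-p\|\leq6$. The next lemma says that rounding errors are worth only an $O(1/m)$ fraction of the tail.

\begin{lem}\label{smooth}
If $X$ represents $p$ and $X'$ represents $p'\geq p+2\eps\one$, then $G_i(X')\geq G_i(X)$.
\end{lem}

\begin{proof}
By (R2), there are nested sets representing $p+\eps\one$ and $p'-\eps\one$. So it suffices to prove the conclusion when $p'=p+\eps\one$ instead. By symmetry, suppose that $G_1(X)=1$ and $G_1(X')=-1$.

The vector $u=1_{X'}-1_X$ has $\|u-\eps\one\|\leq12$. Let $R\subseteq X'$ consist of the voters at which its partial sums first reach $1,2,3,\dots$ in each chain. The partial sums of $1_R$ are the running maxima of those of $u$. Thus $\|1_R-\eps\one\|\leq12$, and so $\|1_{X'\setminus R}-1_X\|\leq24$. By \eqref{packet}, \emph{every} packet $P$ has $G_1(P\cup(X'\setminus R))=1$. Since $G_1(X')=-1$, (G1) gives
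\begin{equation}\label{swap}
G_2(J\cup P\cup Y)\geq G_2(J\cup R\cup Y)\qquad\text{for }J\subseteq H\setminus P,\ Y\subseteq T\setminus R.
\end{equation}
For $0\leq j\leq q-1$, round $\frac{j}{q-1}1_{T\setminus R}$ to $Y_j$ by (R1). Then $Y_0=\emptyset$, $Y_{q-1}=T\setminus R$, and
\[
\|1_{Y_j}-1_{R\cup Y_{j-1}}\|\leq2+\tfrac q{q-1}\|\eps\one-1_R\|\leq26.
\]
Start from $T=R\cup Y_{q-1}$, which wins for $G_2$. By \eqref{swap} we can pass from $R\cup Y_j$ to $Y_j$, and by \eqref{packet} from $Y_j$ to $R\cup Y_{j-1}$. Each move adds one new packet and keeps the set winning. We end with a winning union of $2q-1$ packets, contradicting \eqref{ends}.
\end{proof}

Deal each chain cyclically into four parts, and take a part which loses for $g_1$ and $g_2$, by Lemma \ref{triangle}. Let $X$ be its set of active voters in $T$. Then $X$ loses for both $G_i$ by monotonicity, and $T\setminus X$ wins for both by (G4). These two sets represent vectors with entries in $\{1/4,3/4\}$. By Lemma \ref{smooth}, for both $G_i$,
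\begin{equation}\label{middle}
\text{a set representing $p$ loses if $p\leq0.2\cdot\one$, and wins if $p\geq0.8\cdot\one$.}
\end{equation}

\begin{lem}\label{weights}
There are fine weights $w\geq0$ on $T$ such that, for $X,X'\subseteq T$, if $G_i(X)=1$ and $w(X')\geq w(X)+\kappa\eps$ then $G_i(X')=1$.
\end{lem}

\begin{proof}
For $U\subseteq T$ and $s\in[0,0.9]$, put $p(s,U)=s\one+0.1\cdot1_U$. Let $\tau_i(U)$ be the infimum of those $s$ for which some set representing $p(s,U)$ wins for $G_i$. By \eqref{middle}, $\tau_i(U)\in[0.1,0.8]$. All sets representing $p(s,U)$ lose if $s<\tau_i(U)$. By Lemma \ref{smooth}, they all win if $s>\tau_i(U)+2\eps$.

If $U,U'$ are disjoint and $s_1+s_2=s_3+s_4$, then
\[
p(s_1,U\cup U')+p(s_2,\emptyset)=p(s_3,U)+p(s_4,U').
\]
It follows that
\[
|\tau_1(U\cup U')+\tau_2(\emptyset)-\tau_1(U)-\tau_2(U')|\leq4\eps.
\]
Otherwise we could choose the $s_j$ so that, after rounding by (R2), both sets on one side win and both on the other lose, contrary to (G1).

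Taking $U=\emptyset$ shows that $\tau_1-\tau_2$ is constant up to $O(\eps)$. Hence $\psi(U)=10(\tau_2(\emptyset)-\tau_2(U))$ is additive up to $O(\eps)$. We have $\psi(T)=1$ by definition, and $\psi\geq-O(\eps)$ by Lemma \ref{smooth}. Also $\psi(\{v\})=O(\eps)$, because one set represents both $p(s,\emptyset)$ and $p(s,\{v\})$. Apply Theorem \ref{KR} to $\psi$. The negative weights total $O(\eps)$, so after discarding them and rescaling we have fine weights $w\geq0$ with
\[
\tau_i(U)=\tau_i(\emptyset)-w(U)/10+O(\eps)\qquad(i=1,2).
\]

Now let $X,X'$ be as in the statement, with $i=1$ by symmetry. Put $U=X'\setminus X$ and $U'=X\setminus X'$, and choose $s$ with $\tau_2(U)+2\eps<s<\tau_2(U')$. Deal $U$ cyclically along the chains into $U_1,\dots,U_{10}$, and likewise $U'$. Fix $j$, and let $Y$ be the rounding by (R1) of the vector which is $0$ on $U_j\cup U'_j$, is $s/0.9$ on the rest of $U\cup U'$, and is $s$ elsewhere. Then $Y$ avoids $U_j\cup U_j'$, and $\|1_Y-s\one\|\leq3$.

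Thus $Y\cup U_j$ represents $p(s,U)$ and wins for $G_2$, while $Y\cup U'_j$ represents $p(s,U')$ and loses. By (G1), replacing $U'_j$ with $U_j$ preserves winning for $G_1$. Ten such replacements turn $X$ into $X'$.
\end{proof}

Let $\theta_i$ be the least weight of a subset of $T$ which wins for $G_i$. Deal $T$ cyclically into five parts. One part has weight at least $0.2$, and by \eqref{middle} it loses while its complement wins. So $0.2-O(\eps)\leq\theta_i\leq0.8$.

Now negate the weights of the second chain. Let $H_0$ be the part of $H$ in that chain, and let $\eta$ be $2$ on $H_0$ and $-1$ on $H\setminus H_0$. We have shown that for $i=1,2$ the function $3\cdot1_S-\one\mapsto g_i(H_0\cup S)$ has a central threshold on $Q$.

It remains to return to the original functions $g_i^*\geq g_i$. They win above the threshold. Let $S\subseteq T$ be at least $\kappa\delta$ below the threshold of $g_1$. Then $H_0\cup S$ loses for $g_1$, and still loses after adding any one voter of $T$. By (G3) and (G4), $g_2(\emptyset)=-1$ and $g_2(T\setminus S)=1$. So there is $A+v\subseteq T\setminus S$ with $g_2(A)=-1$ and $g_2(A+v)=1$. Let $Z$ be the complement of $H_0\cup S\cup(A+v)$ in $V$. Applying (G2) to the partition $((H_0\cup S)+v,A,Z)$ gives $g_3(Z)=1$. Hence $g_2^*(A+v)=g_3^*(Z)=1$, and (G2) for the original system gives $g_1^*(H_0\cup S)=-1$. The same argument applies to $g_2^*$.
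\end{proof}

\subsection{From Condorcet cycles to the unrestricted domain}

In this subsection the electorate is $T$, and $w$ is a fixed vector of fine weights.

\begin{prop}\label{spread}
Let a SWF on $T$ satisfy U, MIIA and P, with $k\geq5$. If the relative SWF of one arc has a central threshold on $Q$, then the SWF is $O(\delta)$-Borda with weights $w$ and with handicaps which differ by at most $1+O(\delta)$.
\end{prop}

We will often split a set of voters into boundedly many parts in prescribed proportions. Since $w$ is fine, this can be done with error $O(\delta)$ for $w$ and $|w|$ at once, by treating positive and negative weights separately.

Call $\beta\in D$ a \emph{partner} of $\alpha\in D$ if $\alpha+\beta\in D$, and use the same word coordinatewise for vectors. Call $\alpha$ and $\alpha'$ \emph{linked through} $B\subseteq D$ if $\alpha+\beta=\alpha'+\beta'\in D$ for some $\beta,\beta'\in B$. Any two elements of $\{-1,2\}$, equal or not, are partners and are linked through $\{-1,2\}$. The same holds for $\{1,-2\}$.

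\begin{lem}\label{compare}
Fix $\gamma>0$. Let $f,g$ be the relative SWFs of adjacent arcs, and suppose that $g$, or its tie-broken version, has threshold $t$ on $B=\prod_vB_v$. Let $a,a'\in D^T$ satisfy:
\begin{enumerate}
\item[(i)] $a_v$ and $a'_v$ are linked through $B_v$ for every $v$;
\item[(ii)] every vector in $\prod_v\{a_v,a'_v\}$ has partners $b^-,b^+\in B$ with $w\cdot b^-\leq t-\gamma$ and $w\cdot b^+\geq t+\gamma$.
\end{enumerate}
If $f(a)\geq0$ and $w\cdot a'\geq w\cdot a+\kappa\delta$, then $f(a')>0$. In particular, $f$ has a threshold on any set in which all pairs satisfy (i) and (ii).
\end{lem}

\begin{proof}
Let $N=\lceil4k/\gamma\rceil$. Split the voters of each type $(a_v,a'_v)$ into $N$ equal parts. This takes us from $a$ to $a'$ in $N$ steps $c\to c'$. Each step changes only a set $S$ with $|w|(S)\leq1/N+O(\delta)$, and has $w\cdot(c'-c)\geq\kappa\delta/N-O(\delta)$.

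For one such step, use (i) to choose $b,b'$ on $S$ with $c_v+b_v=c'_v+b'_v\in D$. Outside $S$, let $b=b'$ run from the partner $b^-$ of $c$ to the partner $b^+$, one voter at a time. Throughout, $c+b=c'+b'\in D^T$ and $w\cdot(b-b')=w\cdot(c'-c)$. The mean of $w\cdot b$ and $w\cdot b'$ passes from below $t$ to above $t$ in steps of size $O(\delta)$. When it is nearest to $t$, we have $g(b)\geq0\geq g(b')$, and these values are not both $0$. By Lemma \ref{trade}(ii), $f(c)\geq0$ implies $f(c')>0$.

For the last statement, take as threshold the least value of $w\cdot a$ with $f(a)\geq0$, or any large number if there is none.
\end{proof}

We prove Proposition \ref{spread} in four lemmas, each under its hypotheses.

\begin{lem}\label{allarcs}
There are handicaps $h$, differing by at most $1+O(\delta)$, such that every $f_{xy}$ has threshold $h(y)-h(x)$ on $Q$.
\end{lem}

\begin{proof}
Put $\omega=w(T)$ and $\omega_-=(1-\omega)/2$, so that the weights $w(S)$ span $[-\omega_-,\omega+\omega_-]$. Identify $S$ with $3\cdot1_S-\one\in Q$. Write a threshold on $Q$ as $t=3\theta-\omega$, so that $\theta$ is a threshold for $w(S)$. By P we may take $0\leq\theta\leq\omega+O(\delta)$. If all three arcs of a triangle have thresholds, then
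\begin{equation}\label{sum}
\theta_{xy}+\theta_{yz}+\theta_{zx}=\omega+O(\delta).
\end{equation}
This is trivial if $\omega\leq0$. Otherwise, if the sum were too small by $\kappa\delta$, we could split $T$ into three winning sets. If it were too large by $\kappa\delta$, we could split $T$ into three sets, each empty or well below its threshold, and hence losing. Both contradict Lemma \ref{trade}(i).

Call $\theta+\omega_-$ and $\omega+\omega_--\theta$ the lower and upper slack of an arc. By Lemma \ref{compare}, if both are bounded below by a positive constant, then every adjacent arc has a threshold on $Q$. Let $\gamma_j=100^{-j-1}$ and let $\mathcal A_0$ consist of the given arc. Form $\mathcal A_{j+1}$ from $\mathcal A_j$ by adding every adjacent arc whose slacks are both at least $\gamma_{j+1}$. For some $j\leq k^2$ we have $\mathcal A_{j+1}=\mathcal A_j$; call this set $\mathcal A$.

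Consider a triangle containing an arc of $\mathcal A$. By \eqref{sum}, the other two arcs each have upper slack at least $\gamma_j-O(\delta)$, and their lower slacks sum to at least $\gamma_j-O(\delta)$. Therefore:
\begin{enumerate}
\item[(a)] no triangle contains exactly one arc of $\mathcal A$;
\item[(b)] an arc outside $\mathcal A$ but adjacent to it has $\theta+\omega_-<10^{-4}$.
\end{enumerate}

Suppose that an arc $xy$ is neither in $\mathcal A$ nor adjacent to it. For distinct $u,u'\notin\{x,y\}$, the arcs $yu$ and $u'x$ are then outside $\mathcal A$. By (a) for the triangles $(y,u,u')$ and $(x,u,u')$, the arcs $xu$, $uu'$ and $u'y$ are all inside $\mathcal A$ or all outside. As there are at least three candidates besides $x$ and $y$, the same alternative holds for all $u,u'$. If all were outside, we would have $\mathcal A=\{yx\}$, contrary to (a). So all are inside.

Take a triangle $(u_1,u_2,u_3)$ avoiding $x$ and $y$. Applying \eqref{sum} to it and to the triangles $(y,u_i,u_{i+1})$, $(x,u_i,u_{i+1})$ and $(x,u_i,y)$ gives, up to $O(\delta)$,
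\[
\sum_i(\theta_{yu_i}+\theta_{u_iy})=\sum_i(\theta_{xu_i}+\theta_{u_ix})=2\omega,\qquad\sum_i(\theta_{xu_i}+\theta_{u_iy})\leq3\omega.
\]
Hence $\sum_i(\theta_{yu_i}+\theta_{u_ix})\geq\omega-O(\delta)$. But by (b) these six terms are each below $10^{-4}$, and $\omega>0.99$. This contradiction shows that every arc has a threshold $t_{xy}$.

By \eqref{sum}, the $t_{xy}$ sum to $O(\delta)$ around each triangle, and so do the symmetric quantities $s_{xy}=t_{xy}+t_{yx}$. Comparing the four triples within four candidates shows that $s$ agrees on disjoint pairs up to $O(\delta)$. As $k\geq5$, it follows that $s$ is constant up to $O(\delta)$, so $s=O(\delta)$. Putting $h(c_1)=0$ and $h(y)=t_{c_1y}$ now gives $t_{xy}=h(y)-h(x)+O(\delta)$. Finally $t_{xy}\geq-\omega\geq-1$ for every arc.
\end{proof}

Call an arc $xy$ \emph{correct} on $X$ if $f_{xy}$ has threshold $h(y)-h(x)$ there. Then $yx$ is correct on $-X$. Since $k\geq5$, either the three lowest or the three highest handicaps lie within $1/2+O(\delta)$ of each other. Relabel the candidates so that $h(c_i)$ is monotone in $i$ and these three are $M=\{c_1,c_2,c_3\}$. The thresholds of arcs within $M$ then lie in $[-0.6,0.6]$.

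The next lemma shows that the two Condorcet cycles must be weighted alike. Weighting them differently is the source of the three-candidate counterexample in \cite{g1}.

\begin{lem}\label{cycles}
Every arc within $M$ is correct on $D_3^T$.
\end{lem}

\begin{proof}
Let $f_1,f_2,f_3$ be the relative SWFs of a triangle in $M$, with thresholds $t_i$ and margins $\mu_i$ given by $h$. The set $D_3^T$ is the union of the cubes $Q_\sigma=\prod_v\sigma_v\{-1,2\}$ over $\sigma\in\{\pm1\}^T$. Suppose that the three arcs are correct on $Q_\sigma$, and let $\sigma'$ differ from $\sigma$ on a set $S$ with $|w|(S)\leq0.01$. We show that they are correct on $Q_{\sigma'}$. This suffices, since every cube is reached from $Q$ in $O(1)$ such changes.

We write entries at $v\in S$ in units of $\sigma_v$. Thus $Q_\sigma$ has entries $\{-1,2\}$ on $S$, and $Q_{\sigma'}$ has entries $\{-2,1\}$. Let $Q'$ be the cube with entries $\{-4,-1\}$ on $S$ which agrees with both outside $S$.

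We apply Lemma \ref{compare} twice, with $\gamma=0.3$. Its condition (ii) holds because all entries outside $S$ have partners of both signs. First, the link $-4+2=-1-1$ shows that each $f_i$ has a threshold on $Q'$. We may take it to be $t_i$, because $Q'\cap Q_\sigma$ contains vectors whose values $w\cdot a$ are $O(\delta)$-dense in $[-0.9,0.9]$. Second, taking $B=Q'$, the link $-2-1=1-4$ shows that $f_i$ has some threshold $t_i+d_i$ on $Q_{\sigma'}$.

Suppose that $d_1\geq4\kappa\delta$. Choose $a,b'\in Q_{\sigma'}$ equal to $1$ on $S$, and $a',b\in Q_\sigma$ equal to $2$ on $S$, such that $a+b=a'+b'$ and, up to $O(\delta)$,
\[
\mu_1(a)=3\kappa\delta,\qquad\mu_2(b)=-\kappa\delta,\qquad\mu_1(a')=\mu_2(b')=\kappa\delta.
\]
To see that this is possible, let $\lambda_1,\dots,\lambda_4$ be the contributions required from $T\setminus S$ to $w\cdot a$, $w\cdot b$, $w\cdot a'$ and $w\cdot b'$. Then $\lambda_1+\lambda_2=\lambda_3+\lambda_4$ and $|\lambda_j|\leq0.7$. The quadruple $\pm(\lambda_j)_j/|w|(T\setminus S)$ lies in $[-1,1]^4$, so it is a convex combination of solutions of $a_v+b_v=a'_v+b'_v$ in $\sigma_v\{-1,2\}$. Taking the sign to be that of $w_v$, split the voters of each type $(\sigma_v,\sgn w_v)$ in these proportions.

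Now $f_1(a)<0$, $f_2(b)<0$ and $f_1(a')>0$, so $f_2(b')<0$ by Lemma \ref{trade}(ii). Hence $d_2\geq\kappa\delta-O(\delta)$, and likewise $d_3\geq\kappa\delta-O(\delta)$.

Every triple in $[-1,1]^3$ with sum $0$ is a convex combination of the permutations of $(2,-1,-1)$, and also of those of $(-2,1,1)$. Apply this to $\pm(t_1,t_2,t_3)$ and split the voters as before. We obtain $a^1,a^2,a^3\in Q_{\sigma'}$ with sum $0$ and $\mu_i(a^i)=O(\delta)$. All three values $f_i(a^i)$ are negative, contradicting Lemma \ref{trade}(i). The same argument applies to each $d_i$ and with the signs reversed, so $|d_i|<4\kappa\delta$.
\end{proof}

\begin{lem}\label{three}
Every arc with an endpoint in $M$ is correct on $D_4^T$.
\end{lem}

\begin{proof}
Suppose that $f$ is correct on $A^T$, where $A\subseteq D_3$. Suppose also that an adjacent arc within $M$ is correct on $B^T$, where $B\supseteq D_3$, and that each $\alpha\in D_4$ is linked through $B$ to a positive and a negative element of $A$. We claim that $f$ is correct on $D_4^T$.

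Given $a\in D_4^T$, move one voter at a time from a negative vector in $A^T$ linked to $a$ to a positive one. By P we meet consecutive vectors with $f(a')\leq0<f(a'')$, and both must have margin $O(\delta)$. Each element of $D_4$ has partners of both signs in $D_3$. So Lemma \ref{compare} applies, with $\gamma=0.3$, to the pairs $(a'',a)$ and $(a,a')$. This proves the claim.

First take an arc within $M$, with $A=B=D_3$. Each element of $D_3$ is linked to both elements of whichever of $\{-1,2\}$ and $\{1,-2\}$ contains it. For $\pm3$, use $3+1=2+2$ and $3-2=-1+2$, and their negatives.

Then take any arc $xy$ with $y\in M$, which is adjacent to an arc within $M$. Let $A=\{-1,2\}$ and $B=D_4$. An element $\alpha\in D_4$ is linked to $\alpha'\in A$ by $\alpha+\alpha'=\alpha'+\alpha$ whenever this sum lies in $D_5$. The three remaining cases are covered by $1+1=-1+3$, by $-2+3=2-1$ and by $3+1=2+2$.
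\end{proof}

\begin{lem}
Every arc is correct on $D^T$.
\end{lem}

\begin{proof}
Suppose that $xz$ and $zy$ are correct on $B^T$, that each element of $A\subseteq D$ is a sum of two elements of $B$ differing by at least $d$, and that
\[
|h(x)+h(y)-2h(z)|\leq d+O(\delta).
\]
Then $xy$ is correct on $A^T$. Indeed, write $a\in A^T$ as $b+b'$ accordingly. Exchanging $b_v$ and $b'_v$ one voter at a time moves $w\cdot(b-b')$ across $[-d,d]$ in steps of size $O(\delta)$. So we can arrange that $\mu_{xz}(b)$ and $\mu_{zy}(b')$ both equal $\mu_{xy}(a)/2+O(\delta)$, and Lemma \ref{trade}(i) applies.

Now let $4\leq j<k$, and suppose that all arcs with an endpoint in $M$ are correct on $D_j^T$. Take $A=D_{j+1}$, $B=D_j$ and $d=1$, using $1=2-1$, $2=3-1$, $\alpha=(\alpha-1)+1$ for $\alpha\geq3$, and their negatives. For the arc $c_1c_2$ take $z=c_3$, and for $c_1c_i$ with $i\geq3$ take $z=c_2$. The condition on $h$ holds by the choice of labelling. So all arcs with endpoint $c_1$ are correct on $D_{j+1}^T$.

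For the other arcs take $z=c_1$, $A=B=D_{j+1}$ and $d=2$, using the same sums except that $3=4-1$. Thus all arcs are correct on $D_{j+1}^T$. Induction from Lemma \ref{three} finishes the proof.
\end{proof}

This proves Proposition \ref{spread}.

\subsection{Releasing the head}

\begin{proof}[Proof of Theorem \ref{main}]
Take $H$, $T$, $w$ and $\eta_0=\eta$ from Proposition \ref{core}. Freezing the votes of $H$ in any way gives a SWF on $T$ satisfying U and MIIA. It satisfies P because $F$ satisfies NV$_m$.

Since $2\eta_0\in D^H$, some freezing gives the gaps $\eta_0$ to both arcs of Proposition \ref{core}. By Lemma \ref{compare}, the relative SWF of the first arc has a threshold on $Q$ even before ties are broken. Up to $O(\delta)$ this must be the central threshold of its tie-broken version. So Proposition \ref{spread} applies to this freezing.

A \emph{node} is a pair $(xy,\eta)$ with $\eta\in D^H$. Join $(xy,\eta)$ to $(xz,\eta')$ and to $(zy,\eta')$ whenever $z\neq x,y$ and $\eta'-\eta\in D^H$. Joined nodes occur together in some freezing. For $u\in\{0,1,2\}^H$, let $\Gamma_u$ be the graph induced on the nodes with $\eta+u\in D^H$.

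We claim that $\Gamma_u$ has diameter $O(1)$. Its graph on arcs is connected and contains a $3$-cycle. At a voter $v$ we have the graph on $D\cap(D-u_v)$ which joins elements whose difference lies in $D$. Its positive elements form a clique, as do its negative elements. It contains the edge $\{-2,1\}$ and the $3$-cycle $\{1,2,3\}$ if $u_v\leq1$, and the $3$-cycle $\{-1,1,2\}$ if $u_v=2$. All these graphs are therefore connected and non-bipartite. So for some $L=L(k)$, each of them has a walk of length exactly $L$ between any two vertices. Running these walks simultaneously proves the claim.

Suppose that Proposition \ref{spread} applies to a freezing containing $(xy,\eta)$. Then $f_{xy}(\eta,\cdot)$ has a threshold $t$ on $D^T$ with $|t|\leq1+O(\delta)$, and $f_{yx}(-\eta,\cdot)$ has threshold $-t$. One of $\pm t$ is within $1+O(\delta)$ of $w(T)/2$, and so is central on $Q$. Thus the proposition applies to every freezing containing this node. Following paths in $\Gamma_0$, it applies to all freezings with a uniform error $O(\delta)$.

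Every node now has a threshold $t_{xy}(\eta)$. Within one freezing the thresholds are differences of handicaps, up to $O(\delta)$. So for joined nodes, up to $O(\delta)$,
\[
t_{xz}(\eta')-t_{xy}(\eta)=t_{yz}(\eta'-\eta),\qquad t_{zy}(\eta')-t_{xy}(\eta)=t_{zx}(\eta'-\eta).
\]
The right-hand sides are unchanged on adding $u$ to both $\eta$ and $\eta'$. Hence $t_{xy}(\eta)-t_{xy}(\eta+u)$ changes by $O(\delta)$ along each edge of $\Gamma_u$. It therefore equals $\psi(u)+O(\delta)$ throughout $\Gamma_u$, where $\psi(u)$ is its value at $(c_1c_2,\one)$.

Taking $\eta=\one+u'$ gives $\psi(u+u')=\psi(u)+\psi(u')+O(\delta)$ for $u,u'\in\{0,1\}^H$. By Theorem \ref{KR}, some $w'\in\mathbb R^H$ has $\psi(u)=w'\cdot u+O(\delta)$, first for $u\in\{0,1\}^H$ and hence for $u\in\{0,1,2\}^H$.

Every $\eta$ is reached from $(1-k)\one$ by at most $2k$ such increments within $D^H$. So $t_{xy}(\eta)+w'\cdot\eta$ is independent of $\eta$ up to $O(\delta)$. Evaluating it on one fixed freezing shows that it equals $h(y)-h(x)+O(\delta)$ for some $h$. Therefore
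\[
f_{xy}(\eta,a)=\sgn\bigl(w'\cdot\eta+w\cdot a+h(x)-h(y)\bigr)
\]
unless the bracket is $O(\delta)$. Dividing by $\|w'\|_1+\|w\|_1\geq1$ completes the proof.
\end{proof}

For transitively anonymous rules, no assumption about vetoes is needed.

\begin{cor}\label{ta}
For each $k\geq5$ there is a constant $K$ such that any SWF on a finite electorate satisfying U, MIIA, P, N and TA has $x\succ y$ whenever the ordinary Borda score of $x$ exceeds that of $y$ by more than $K$ points.
\end{cor}

\begin{proof}
We may assume that $n=|V|$ is large. Let $f$ be the common relative SWF, and put $g(S)=f(3\cdot1_S-\one)$. The preference of $g$ between voters is asymmetric by Lemma \ref{trade}(ii). By the last paragraph of the proof of Lemma \ref{order}, it comes from a weak order. This order is invariant under a transitive group, so it is trivial, and $g(S)$ depends only on $|S|$.

By \cite[section 4]{g1}, a SWF on a finite Condorcet cycle domain satisfying MIIA, A, N and P is the ordinary Borda rule. So $f$ has threshold $0$ on $\{-1,2\}^V$ for $w=\one/n$. Apply Proposition \ref{spread} with $T=V$ and $\delta=1/n$. Since $f_{xy}=f_{yx}$, both $h(y)-h(x)$ and its negative are thresholds for $f$ on $D^V$, and hence so is $0$.
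\end{proof}

\section{Infinite electorates}\label{infinite}

Now let $(V,\Sigma,\nu)$ be an atomless probability space, and require elections to be measurable. Weights are given by a bounded, finitely additive, signed measure $w$ on $\Sigma$, and the margin is $\mu_{xy}(a)=\int a\,dw+h(x)-h(y)$. Condition NV says that for some $\eps_0>0$, no coalition of measure at most $\eps_0$ has a veto.

\begin{thm}\label{weak}
Let $k\geq5$ and let $F$ satisfy U, MIIA and NV. Then there are $w$ and $h$ with $w(V)=1$ such that $f_{xy}(a)=\sgn\mu_{xy}(a)$ whenever $\mu_{xy}(a)\neq0$.
\end{thm}

\begin{proof}
Take a finite partition of $V$ into non-empty cells of measure at most $\eps_0/m$. Letting each cell vote as a bloc gives a finite SWF satisfying NV$_m$. Apply Theorem \ref{main}, place the weight of each cell at one of its points, and normalise $h(c_1)=0$. By P, $|h|\leq1+K/m$.

The partitions are directed by refinement, and along them we can let $m\to\infty$. By Tychonoff's theorem there is a subnet on which $h$, and $w(S)$ for every $S\in\Sigma$, converge. The limit $w$ is bounded and finitely additive, and $w(V)\geq1-2/k$ by Lemma \ref{total}. Any $a$ is eventually constant on cells. If its limiting margin is positive, then its margin eventually exceeds $K/m$, so $f_{xy}(a)=1$. Negative margins follow by reversing the arc. Finally, rescale so that $w(V)=1$.
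\end{proof}

Call $F$ \emph{continuous} if, whenever $f_{xy}(a)=1$, we also have $f_{xy}(a')=1$ for every $a'$ which differs from $a$ on a set of sufficiently small measure.

\begin{thm}\label{exact}
Let $k\geq5$. A SWF is continuous and satisfies U, MIIA, P and PR if and only if it equals $B_{w,h}$, where $w$ is a probability measure absolutely continuous with respect to $\nu$, and $\max h-\min h<1$.
\end{thm}

\begin{proof}
Such a rule clearly has these properties. Conversely, P and continuity at $a=\one$, together with PR, imply NV. Take $w$ and $h$ from Theorem \ref{weak}.

The Lebesgue decomposition for finitely additive measures \cite[chapter 6]{rao} gives $w=w_0+w_1$. Here $w_0$ is countably additive and absolutely continuous with respect to $\nu$. For each $\eps>0$, all but $\eps$ of the total variation $\|w_1\|$ is carried by a set of $\nu$-measure below $\eps$. Put $s=(k-1)\|w_1\|$. Fix an arc, and let $\mu^0$ be its margin for $(w_0,h)$.

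By changing $a$ on an arbitrarily small set, we can bring $\mu(a)$ arbitrarily close to either of $\mu^0(a)\pm s$. By continuity, $f(a)\geq0$ whenever $\mu^0(a)>-s$, and $f(a)\leq0$ whenever $\mu^0(a)<s$. So P gives $\mu^0(-\one)\leq-s$ and $\mu^0(\one)\geq s$. Since $w_0$ is atomless, some $a$ has $\mu^0(a)=0$. If $s>0$, a small change gives $a'$ with $|\mu^0(a')|<s$ and $\mu(a')>0$, which is both a tie and a win. Hence $w=w_0$.

By P the handicaps differ by at most $1$, so $\mu(-2\cdot\one)<0<\mu(2\cdot\one)$. If $\mu(a)=0$, then changing $a$ to $2$ on a suitable cell of any partition makes the margin positive, and changing it to $-2$ on a suitable cell makes it negative. Continuity forces $f(a)=0$. Thus $F=B_{w,h}$, and P now gives $\max h-\min h<1$.

Finally, suppose that $w(S)<0$ for some $S$, which we may take to be arbitrarily small. There is then a tie $a$ with $a=1$ on $S$. Raising $a$ to $2$ on $S$ turns it into a loss, contrary to PR.
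\end{proof}

\section{Non-Borda elections}\label{examples}

We finish with two constructions showing that Theorem \ref{main} is sharp. The first shows that its error term cannot be improved beyond the constant.

\begin{thm}
For each $k\geq5$ there is $c>0$ such that, for every $m\geq1$, some SWF satisfying U, MIIA, PR and NV$_m$ is not $(c/m)$-Borda.
\end{thm}

\begin{proof}
Take $n=2km$ ordinary voters of weight $k$, a voter $v_1$ of weight $1$ and a voter $v_2$ of weight $0$. Give $c_1$ handicap $-5/2$, and the other candidates handicap $0$. The scores of $c_2,\dots,c_k$ are integers which are distinct modulo $k$. Rank the candidates by score, except that $v_2$ chooses the order of $c_1$ and $c_2$ when their scores differ by $1/2$. These two candidates are then neighbours in the order of scores, so the result is a ranking.

Let $N$ be the total gap of the ordinary voters on the arc $c_1c_2$, and let $\alpha,\beta$ be the gaps of $v_1,v_2$. Then
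\[
f_{c_1c_2}=\sgn\bigl(kN+\alpha-\tfrac52+\sgn\beta\bigr),
\]
and the other arcs follow the scores. So MIIA and PR hold. If at most $m$ voters dissent on an arc, the ordinary voters have total gap at least $km$ there, which gives NV$_m$.

The triples $(N,\alpha,\beta)=(0,2,1)$ and $(0,4,-4)$ are wins. The triples $(0,3,-1)$, $(0,1,4)$ and $(1,1-k,-4)$ are losses. Suppose that the rule is $\eps$-Borda. Average over the ordinary voters by Lemma \ref{total}, so that each has weight $w_0$, while $v_1,v_2$ have weights $w_1,w_2$. The margin of a loss exceeds that of a win by at most $2\eps$, so
\[
w_1-2w_2\leq2\eps,\qquad8w_2-3w_1\leq2\eps,\qquad w_0-(k+3)w_1\leq2\eps.
\]
Hence $w_1\leq10\eps$, $w_2\leq4\eps$ and $w_0\leq(10k+32)\eps$. Since $nw_0+w_1+w_2\geq1-2(1+\eps)/k$, we conclude that $\eps>c/m$ for a suitable $c$.
\end{proof}

Under anonymity and neutrality, four candidates are enough to force the Borda rule \cite{g3}. The second construction shows that without neutrality the fifth candidate is needed.

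\begin{thm}
Let $k=4$ and let $n$ be a multiple of $600$. Some SWF on $n$ voters satisfies U, MIIA, A, PR and NV$_{n/50}$ but is not $(1/200)$-Borda.
\end{thm}

\begin{proof}
Start from $B_{w,h}$ with $w=\one/n$, $h(c_1)=h(c_2)=0$ and $h(c_3)=h(c_4)=0.9$. For $a\in D_4^V$, let $\bar a$ be the mean of $a$, and let $p$ be the fraction of voters with $|a_v|=3$. Change only the comparison of $c_1$ with $c_2$, putting
\[
f_{c_1c_2}(a)=\sgn\bigl(\bar a+\tfrac12\max(p-0.9,\,0)\bigr).
\]
This alters the result only if $p>0.9$ and $|\bar a|\leq0.05$. In that case the scores of $c_1$ and $c_2$ sum to at most $3p+5(1-p)<3.2$, so both are below $1.7$. The scores of $c_3$ and $c_4$ are at least $p+0.9>1.8$. Only the bottom two candidates are reordered, so the result is a weak ordering.

Conditions U, MIIA and A are immediate. Raising one gap increases $\bar a$ by at least $1/n$ and changes the correction by at most $1/(2n)$, so PR holds. If at most $n/50$ voters dissent on an arc, then its mean gap is at least $0.92$, so NV$_{n/50}$ holds.

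On the arc $c_1c_2$, a vector in $\{\pm3\}^V$ with mean $-0.04$ is a win, while a vector in $\{\pm1\}^V$ with mean $-0.01$ is a loss. If the rule is $\eps$-Borda with total weight $\omega$, then Lemma \ref{total} gives $0.03\,\omega\leq2\eps$ and $\omega\geq(1-\eps)/2$. Hence $\eps>1/200$.
\end{proof}

Two questions remain open: whether Theorem \ref{main} holds for four candidates once neutrality is assumed, and whether the rules of Corollary \ref{ta} must be exactly Borda.

\begin{thebibliography}{99}

\bibitem{arrow} K. J. Arrow, A difficulty in the concept of social welfare, \emph{Journal of Political Economy} 58 (1950), 328--346.

\bibitem{rao} K. P. S. Bhaskara Rao and M. Bhaskara Rao, \emph{Theory of Charges}, Academic Press, 1983.

\bibitem{eh} E. Einy and O. Haimanko, Large player classes and approximately weighted voting, arXiv:2610.08968, 2026.

\bibitem{g1} G. Gendler, Non-Borda elections under relaxed IIA conditions, arXiv:2408.12661, 2024.

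\bibitem{g2} G. Gendler, Condorcet cycle elections with influential voting blocs, arXiv:2409.12340, 2024.

\bibitem{g3} G. Gendler, Good election rules with more than three candidates are Borda, arXiv:2411.19407, 2024.

\bibitem{isbell} J. R. Isbell, A class of simple games, \emph{Duke Mathematical Journal} 25 (1958), 423--439.

\bibitem{kr} N. J. Kalton and J. W. Roberts, Uniformly exhaustive submeasures and nearly additive set functions, \emph{Transactions of the American Mathematical Society} 278 (1983), 803--816.

\bibitem{maskin} E. Maskin, Borda's rule and Arrow's independence condition, \emph{Journal of Political Economy} 133 (2025), 385--420.

\bibitem{tz} A. D. Taylor and W. S. Zwicker, \emph{Simple Games: Desirability Relations, Trading, Pseudoweightings}, Princeton University Press, 1999.

\bibitem{tijdeman} R. Tijdeman, The chairman assignment problem, \emph{Discrete Mathematics} 32 (1980), 323--330.

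\end{thebibliography}

\end{document}
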